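# Deficient values and the minimum modulus of entire functions with gaps of positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an entire function of finite order $\rho$ whose non-zero Taylor coefficients have maximal density $\Delta$. Problem 2.12 of Hayman's collection asks whether $\rho\Delta<1/2$ rules out a finite value of deficiency one. We prove that it does, and we describe all sets of exponents compatible with such a value. The exact threshold is $\rho\Delta=1$. Problem 2.12a asks for a $\cos\pi\rho\Delta$ theorem for the minimum modulus. We prove this theorem, with best possible bounds for the zeros and the deficiencies, when the exponents can be covered by residue classes of total density arbitrarily close to $\Delta$. For arbitrary exponents the minimum modulus question remains open.

Bibliography: 20 titles.

## § 1. Introduction

### 1.1. The problems

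Let $f(z)=\sum_{n\ge0}c_nz^n$ be a transcendental entire function, and let $\Lambda_f:=\{n\ge1: c_n\ne0\}$ be its *set of exponents*. Pólya's *maximal density* $\Delta$ of $\Lambda_f$ is the infimum of the densities of those sets $\Lambda'$, $\Lambda_f\subset\Lambda'\subset\mathbb N$, that have a density [1]. Let $M(r,f)$ and $L(r,f)$ be the maximum and the minimum of $|f|$ on $|z|=r$.

If $f$ has order $\rho$ and $\Lambda_f=q\mathbb N$, then $f(z)=h(z^q)$ with $h$ of order $\rho\Delta$. So the theorems on functions of small order hold for $f$ with $\rho\Delta$ in place of $\rho$. The following questions [2, Problems 2.12 and 2.12a] ask how much of this survives when there is no such substitution. In both, $\rho\Delta<1/2$.

**Problem 1.** Is it true that $\delta(a,f)<1$ for every $a\in\mathbb C$?

**Problem 2.** Is it true that
$$\limsup_{r\to\infty}\frac{\log L(r,f)}{\log M(r,f)}\ge\cos\pi\rho\Delta\,?\tag{1.1}$$

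### 1.2. Notation and conventions

The symbols $T(r,f)$, $N(r,a)$ and $\delta(a,f)=1-\limsup N(r,a)/T(r,f)$ have their usual meaning [3], [4]. An *intermediate order* of $f$ is any finite number between its lower order and its order, the endpoints included. Put $x^-:=\max\{-x,0\}$ and $D:=z\,d/dz$. We use the variable $s=\sigma+it$ with $z=e^s$, so that $D=d/ds$. For a $2\pi i$-periodic function $u$, write
$$\langle u\rangle(\sigma):=\frac1{2\pi}\int_0^{2\pi}u(\sigma+it)\,dt .$$

The *periodic density* $\Delta^*$ of $\Lambda_f$ is the infimum of the fractions $p/q$ such that $\Lambda_f$, apart from a set of density zero, lies in $p$ residue classes modulo $q$. Clearly $\Delta\le\Delta^*$. Equality holds, for example, for finite unions of arithmetic progressions changed on any set of density zero, and for the squarefree numbers.

For $0\le x<1$ put
$$\varphi(x):=\frac{\sin\pi x}{\pi x}\quad(\varphi(0):=1),\qquad \tau(x):=\begin{cases}1,&x\le1/2,\\ \sin\pi x,&x>1/2.\end{cases}$$

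### 1.3. Earlier results

Without any gap condition, the results of Wiman, Valiron, Pólya, Edrei and Fuchs give the following; see [4], [5].

**Theorem A.** *If $f$ has order $\rho<1$ and $a\in\mathbb C$, then the upper limits of*
$$\frac{\log L(r,f)}{\log M(r,f)},\qquad \frac{N(r,a)}{\log M(r,f)},\qquad \frac{N(r,a)}{T(r,f)}$$
*are at least $\cos\pi\rho$, $\varphi(\rho)$ and $\tau(\rho)$ respectively.*

For $\Delta=0$, inequality (1.1) was conjectured by Pólya [1] and proved by Fuchs [6]. Murai [7] excluded finite deficient values, at any order, when $\sum_{n\in\Lambda_f}1/n<\infty$.

For $\Delta>0$ there are estimates of deficiencies with unspecified absolute constants [8]. There are also theorems on growth along a ray [9], [10], and Fryntov's partial result on growth along curves; see [2, Update 2.12a]. The result closest to Problem 1 assumes much more than $\delta(a,f)=1$.

**Theorem B** (Pfluger and Pólya [11]). *If $f$ has finite positive order $\rho$ and a finite Borel exceptional value, then $\Lambda_f$ has one of the densities $1/\rho,2/\rho,\dots,1$.*

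We shall use the next theorem.

**Theorem C** (Edrei and Fuchs [12], [13]; see also the appendix to [4]). *If $f$ has finite lower order $\rho$ and $\delta(a,f)=1$ for some $a\in\mathbb C$, then $\rho\in\mathbb N$ and $T(r,f)/r^{\rho}$ is slowly varying.*

We also use Ullrich's inequality for entire functions of finite order [3, Ch. 4]:
$$\sum_{a\in\mathbb C}\delta(a,f)\le\delta(0,f')=\delta(0,Df).\tag{1.2}$$
The function $Df$ has the same order and the same exponents as $f$.

### 1.4. Special cases of the main results

The first statement solves Problem 1.

**Theorem 1.** *Let $f$ have finite order $\rho$. If $\rho\Delta<1$, then no finite value has deficiency one, and the constant $1$ cannot be increased. If $\rho\Delta<1/2$, then*
$$\sum_{a\in\mathbb C}\delta(a,f)\le1-\cos\pi\rho\Delta .$$

The second solves Problem 2 for periodic sets of exponents.

**Theorem 2.** *Let $\Lambda_f$ lie in $p$ residue classes modulo $q$, and let $f$ have order $\rho<q/(2p)$. Then $f$ has no finite deficient values, and*
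$$\limsup_{r\to\infty}\frac{\log L(r,f)}{\log M(r,f)}\ge\cos\frac{\pi\rho p}{q}.$$

These theorems and those of § 2 extend the earlier results in three ways.

First, the Borel exceptional value of Theorem B is replaced by a value of deficiency one. The conclusion becomes a necessary and sufficient condition on the exponents.

Second, Theorem 2 reduces to Theorem A by a substitution when the classes form a single progression. No such reduction is available already for $n\equiv0,1\pmod 3$.

Finally, the order may be replaced by the lower order, except in the bounds for sums of deficiencies.

## § 2. Main results

### 2.1. Statement of the main theorem

**Main theorem.** *Let $\rho$ be an intermediate order of a transcendental entire function $f$, let $\rho\Delta^*<1$, and let $a\in\mathbb C$. Then there is a sequence $r_n\to\infty$ such that*
$$\liminf_{n\to\infty}\frac{N(r_n,a)}{\log M(r_n,f)}\ge\varphi(\rho\Delta^*),\qquad \liminf_{n\to\infty}\frac{N(r_n,a)}{T(r_n,f)}\ge\tau(\rho\Delta^*),\tag{2.1}$$
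*and, if $\rho\Delta^*<1/2$, also*
$$\liminf_{n\to\infty}\frac{\log L(r_n,f-a)}{\log M(r_n,f)}\ge\cos\pi\rho\Delta^*.\tag{2.2}$$

By (1.2), if $\rho$ is the order of $f$, then $\sum_{a\in\mathbb C}\delta(a,f)\le1-\tau(\rho\Delta^*)$.

**Example 1.** For $0<\lambda<1$, the Lindelöf function $h(z)=\prod_{n\ge1}(1+zn^{-1/\lambda})$ gives equality in all three parts of Theorem A, with $a=0$. The function $h(z^q)$ has $\rho=q\lambda$ and $\Delta^*=1/q$. So none of the three functions of $\rho\Delta^*$ in (2.1) and (2.2) can be increased.

**Example 2.** For squarefree exponents $\Delta^*\le6/\pi^2$. Hence a series with such exponents and of lower order less than $\pi^2/12$ has unbounded minimum modulus and no finite deficient values.

### 2.2. Arbitrary sets of exponents

Inequality (1.1) holds for all sets of exponents if the minimum of $\log|f|$ over a circle is replaced by its mean.

**Theorem 3.** *If $\rho$ is an intermediate order of $f$ and $\rho\Delta<1/2$, then for every $a\in\mathbb C$*
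$$\limsup_{r\to\infty}\frac{N(r,a)}{\log M(r,f)}\ge\cos\pi\rho\Delta .$$

**Theorem 4.** *For an infinite set $\Lambda\subset\mathbb N$ and a number $0\le\rho<\infty$, the following statements are equivalent.*

I. *Some entire function $f$ of lower order $\rho$ with $\Lambda_f=\Lambda$ has a finite value of deficiency one.*

II. *Some entire function $f$ of order $\rho$ with $\Lambda_f=\Lambda$ satisfies $\sum_{a\in\mathbb C}\delta(a,f)=1$.*

III. *The number $\rho$ is a positive integer, and $\Lambda$ is obtained from a non-empty union of residue classes modulo $\rho$ by deleting a set of density zero.*

In III the product $\rho\Delta$ is a positive integer, and it can equal $1$. So Theorem 1 follows from Theorems 3, 4, C and (1.2). Theorem 2 is contained in the main theorem.

The main theorem is proved in § 6, after the preparations in §§ 3–5. The proof combines the associated curves of Ahlfors and Weyl [14] with Baernstein's star function [15]. Theorems 3 and 4 need only § 3 and are proved in § 7.

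## § 3. Limit functions

### 3.1. Passage to the limit

We use the familiar method of subharmonic limit functions; compare [16]. Put $b(\sigma):=\log M(e^\sigma,f)$. Fix a sequence $\sigma_n\to+\infty$ such that, with $b_n:=b(\sigma_n)$,
$$b(\sigma+\sigma_n)=O(b_n)\quad\text{for each }\sigma\in\mathbb R.\tag{3.1}$$
If $\rho$ is an intermediate order, the existence of Pólya peaks [17] gives such a sequence with
$$\limsup_{n\to\infty}b(\sigma+\sigma_n)/b_n\le e^{\rho\sigma}\quad\text{for all }\sigma\in\mathbb R.\tag{3.2}$$

Call an entire function $g$ *subordinate* if $\log M(r,g)\le C\log M(Cr,f)$ for some $C$ and all large $r$. Such functions form a ring that is closed under $D$ and under rotations of $z$.

Each proof below starts from finitely many subordinate functions. Let $\mathcal R$ be the countable ring generated by them, their $D$-derivatives, the rational numbers and the roots of unity. Let $\mathcal K$ be its field of fractions. For $h\in\mathcal K$ put
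$$v_n^h(s):=b_n^{-1}\log|h(e^{s+\sigma_n})|.$$

**Proposition 1.** *After passing to a subsequence, the following holds for all non-zero $g\in\mathcal R$.*

(a) *The functions $v_n^g$ converge in $L^1_{\rm loc}$ to a subharmonic function $[g]$. For compact $K$, $\limsup_n\max_Kv_n^g\le\max_K[g]$.*

(b) *For almost every $\sigma$, the function $[g]$ is finite and continuous on the line $\operatorname{Re}s=\sigma$, and the convergence is uniform there. Call such numbers $\sigma$, and such lines, **good**. Put $[g_1/g_2]:=[g_1]-[g_2]$ and $[0]:=-\infty$. On good lines, for elements of $\mathcal K$,*
$$[h_1h_2]=[h_1]+[h_2],\qquad[h_1+h_2]\le\max\{[h_1],[h_2]\},\qquad[Dh]\le[h].\tag{3.3}$$
*The second relation is an equality wherever $[h_1]\ne[h_2]$.*

(c) *For every $\sigma$, the means and the maxima of $v_n^g$ on $\operatorname{Re}s=\sigma$ tend to $\langle[g]\rangle(\sigma)\ge0$ and to $B_g(\sigma):=\max_t[g](\sigma+it)$. On $|z|=e^{\sigma+\sigma_n}$ the logarithm of the maximal term of $g$ is $(B_g(\sigma)+o(1))b_n$, and the central index is $O(b_n)$.*

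*Proof.* By (3.1), the $v_n^g$ are locally uniformly bounded above. By Jensen's formula, their means are at least $-o(1)$. The compactness theorem for subharmonic functions [18, Theorems 3.2.12 and 3.2.13] and a diagonal argument give (a), together with convergence of the gradients in $L^1_{\rm loc}$.

By Fubini's theorem, a further subsequence converges in $W^{1,1}$, hence uniformly, on almost every vertical line. The same argument applies to the mollifications of $[g]$, which decrease to $[g]$ everywhere. So $[g]$ itself is continuous on almost every vertical line, and it is the uniform limit there.

The rules for products and sums are immediate. Cauchy's estimate and (a) give $[Dg](s)\le\max_{|w-s|\le\varepsilon}[g](w)$, and we let $\varepsilon\to0$. The quotient rule extends this inequality to $\mathcal K$.

The means and the maxima are convex in $\sigma$ and converge for good $\sigma$. Hence they converge for all $\sigma$. For the maximal term $\mu(r)$ and the central index $\nu(r)$, use
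$$\mu(r)\le M(r,g)\le\frac{\mu(re^\varepsilon)}{1-e^{-\varepsilon}},\qquad \nu(r)\le\log\frac{\mu(er)}{\mu(r)}.\qquad\square$$

For the given value $a$ we write
$$u:=[f-a],\qquad B:=B_{f-a}.$$
Thus $B(0)=1$, and under (3.2) also $B(\sigma)\le e^{\rho\sigma}$. For good $\sigma$ and $r_n=e^{\sigma+\sigma_n}$,
$$\frac{\log L(r_n,f-a)}{b_n}\to\min_tu(\sigma+it),\qquad\frac{N(r_n,a)}{b_n}\to\langle u\rangle,\qquad\frac{T(r_n,f)}{b_n}\to\langle u\rangle+\langle u^-\rangle.\tag{3.4}$$

### 3.2. Entire functions of exponential type with prescribed zeros

For a set $E\subset\mathbb N$ of density $d$, put $P_E(\zeta):=\zeta\prod_{n\in E}(1-\zeta^2/n^2)$. The classical estimates [19] state that, for every $\varepsilon>0$,
$$|P_E(\zeta)|\le C_\varepsilon e^{\pi d|\operatorname{Im}\zeta|+\varepsilon|\zeta|},\tag{3.5}$$
$$|P_E'(n)|\ge c_\varepsilon e^{-\varepsilon n}\ \ (n\in E\cup\{0\}),\qquad |P_E(n)|\ge c_\varepsilon e^{-\varepsilon n}\ \ (n\in\mathbb N\setminus E),\tag{3.6}$$
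where $c_\varepsilon>0$.

Let an entire function $\Phi$ satisfy (3.5). For $g=\sum\gamma_nz^n$ put $\Phi(D)g:=\sum\Phi(n)\gamma_nz^n$. Write $\Phi$ as the contour integral of its Borel transform around the segment $i[-\pi d,\pi d]$. This gives
$$|(\Phi(D)g)(e^s)|\le C'_\varepsilon\max\bigl\{|g(e^w)|:\operatorname{dist}(w,\,s+i[-\pi d,\pi d])\le\varepsilon\bigr\}.\tag{3.7}$$
Here $C'_\varepsilon$ depends only on $\varepsilon$, $d$ and the constants in (3.5).

The next statement is a limit form of Pólya's theorem on growth in angles [1].

**Proposition 2.** *Let the exponents of a non-zero $g\in\mathcal R$ lie in a set $E$ of density $d$. Then $[g]$ attains the value $B_g(\sigma)$ on every closed segment of length $2\pi d$ of the line $\operatorname{Re}s=\sigma$. In particular, if $d=0$, then $[g](s)=B_g(\operatorname{Re}s)$.*

*Proof.* Let $\nu$ be the central index of $g$ for $|z|=e^{\sigma+\sigma_n}$, and let $\Phi(\zeta):=P_E(\zeta)/(\zeta-\nu)$. By the maximum principle, $\Phi$ satisfies (3.5) with constants independent of $\nu$. Also $\Phi(D)g=P_E'(\nu)\gamma_\nu z^\nu$.

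Since $\nu=O(b_n)$, relations (3.6), (3.7) and Proposition 1 show that the maximum of $[g]$ over the closed $\varepsilon$-neighbourhood of the segment is at least $B_g(\sigma)$. Let $\varepsilon\to0$ and use upper semicontinuity. $\square$

## § 4. Wronskians of the residue components

Let $\omega:=e^{2\pi i/q}$. Let $g=g_1+\dots+g_p$, where the $g_j\in\mathcal R$ are non-zero and
$$g_j(\omega z)=\omega^{a_j}g_j(z),$$
with $a_1,\dots,a_p$ distinct modulo $q$. These functions are linearly independent. Put $v:=[g]$.

For $I\subset\{1,\dots,p\}$ let $W_I$ be the Wronskian of $(g_j)_{j\in I}$ with respect to $D$, and let $W_\varnothing:=1$. Define
$$U_k:=\max_{|I|=k}[W_I]\quad(0\le k\le p),\qquad m_k:=U_k-U_{k-1}\quad(1\le k\le p).$$
The substitution $z\mapsto\omega z$ multiplies $W_I$ by $\prod_{j\in I}\omega^{a_j}$. Hence the subharmonic functions $U_k$ have period $2\pi i/q$, although $v$ in general does not. Each $g_j$ is a linear combination of rotations of $g$, so
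$$\max_tm_1(\sigma+it)=B_g(\sigma).\tag{4.1}$$

Put $X:=(g_1,\dots,g_p)$. The $W_I$ with $|I|=k$ are the coordinates of $Y_k:=X\wedge DX\wedge\dots\wedge D^{k-1}X$. In Euclidean norms, Plücker's identity [14] reads
$$|Y_k\wedge DY_k|=|Y_{k-1}|\,|Y_{k+1}|,\qquad1\le k<p,\tag{4.2}$$
where on the left $Y_k$ and $DY_k$ are treated as two vectors of $\bigwedge^k\mathbb C^p$. It follows by orthogonalizing $X,DX,\dots,D^kX$ and using $DY_k=Y_{k-1}\wedge D^kX$.

By (4.2) and (3.3), $U_{k-1}+U_{k+1}\le2U_k$ almost everywhere. Both sides are subharmonic, so this holds everywhere. Thus, almost everywhere on every vertical line,
$$m_1\ge m_2\ge\dots\ge m_p.\tag{4.3}$$

The next proposition bounds $v$ from below whenever one of these inequalities is strict along a whole line.

**Proposition 3.** *Let $\sigma$ be good. Suppose that $k=p$, or that $1\le k<p$ and $m_k>m_{k+1}$ on the whole line $\operatorname{Re}s=\sigma$. Then on this line*
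$$v\ge m_k,\qquad k\langle v\rangle\ge\langle U_k\rangle,\qquad k\langle v^-\rangle\le\Bigl\langle\max_{0\le j\le k}U_j\Bigr\rangle-\langle U_k\rangle.\tag{4.4}$$

*Proof.* We first find a set $I$ with $|I|=k$ such that, on the whole line,
$$[W_J]<[W_I]=U_k\quad\text{for all }J\ne I,\ |J|=k.\tag{4.5}$$
For $k=p$ there is nothing to prove. Let $k<p$. As $z$ runs over the circle $|z|=e^{\sigma+\sigma_n}$, the point of projective space represented by $Y_k(z)$ has Fubini–Study speed
$$\frac{|Y_k\wedge DY_k|}{|Y_k|^2}=\exp\bigl(b_n(m_{k+1}-m_k+o(1))\bigr)\le e^{-cb_n}$$
for some $c>0$ and all large $n$.

Choose $I$ so that, for infinitely many $n$, $W_I$ is the largest coordinate of $Y_k(e^{\sigma+\sigma_n})$. For these $n$, every ratio $W_J/W_I$ has oscillation $O(e^{-cb_n})$ on the circle.

If $J$ is obtained from $I$ by replacing $i$ with $j$, then $z\mapsto\omega z$ multiplies this ratio by $\omega^{a_j-a_i}\ne1$. So the ratio itself is $O(e^{-cb_n})$. By Cramer's rule, every other ratio $W_J/W_I$ with $J\ne I$ is, up to sign, a minor of a matrix whose entries are, up to sign, these small ratios. This proves (4.5).

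Now put $h_l(z):=g(\omega^lz)$ for $0\le l<k$. By the Cauchy–Binet formula,
$$W(h_0,\dots,h_{k-1})=\sum_{|J|=k}\det(\omega^{la_j})_{0\le l<k,\ j\in J}\;W_J .$$
The coefficients are non-zero Vandermonde determinants. Hence (4.5) gives
$$[W(h_0,\dots,h_{k-1})]=U_k.\tag{4.6}$$
The same expansion shows that the Wronskian of any $j$ of the functions $h_l$ has limit function at most $U_j$.

For linearly independent $y_1,\dots,y_j\in\mathcal K$ we have the Frobenius factorization
$$\frac{W(y_1,\dots,y_j,y)}{W(y_1,\dots,y_j)}=\Bigl(D-\frac{Dw_j}{w_j}\Bigr)\cdots\Bigl(D-\frac{Dw_1}{w_1}\Bigr)y,\qquad w_i:=\frac{W(y_1,\dots,y_i)}{W(y_1,\dots,y_{i-1})}.$$
By (3.3), it yields $[W(y_1,\dots,y_j,y)]\le[W(y_1,\dots,y_j)]+[y]$.

Let $A\subset\{0,\dots,k-1\}$. Removing the functions $h_l$, $l\in A$, from (4.6) one at a time, we get
$$\sum_{l\in A}v(s+2\pi il/q)\ge U_k(s)-U_{k-|A|}(s).$$
The choice $A=\{0\}$ gives the first inequality in (4.4). For the second, take all $l$ and average over $t$. For the third, take those $l$ for which the summand is negative, and average over $t$. $\square$

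## § 5. The star function of the Wronskians

We keep the notation of § 4 and assume that
$$B_g(0)=1,\qquad B_g(\sigma)\le e^{\rho\sigma}.\tag{5.1}$$

### 5.1. Subharmonicity between critical lines

Put $\mathbb T:=\mathbb R/(2\pi/q)\mathbb Z$, $\theta_k:=\pi k/q$ and $R:=\theta_p$. Regard $(t,k)\mapsto m_k(\sigma+it)$ as a single function $m$ on the union $\mathbb T\times\{1,\dots,p\}$ of $p$ circles. Define
$$S(\sigma,\theta):=\frac12\max_{|E|=2\theta}\int_Em,\qquad0\le\theta\le R.$$

This function is concave in $\theta$, and its derivative in $\theta$ is the decreasing rearrangement of $m$, taken at $2\theta$. It is jointly continuous, because the restriction of a subharmonic function to a circle depends continuously on the circle in $L^1$. By (4.1) and (4.3),
$$S(\sigma,\theta)\le\theta B_g(\sigma),\qquad\lim_{\theta\to0}S(\sigma,\theta)/\theta=B_g(\sigma)\ \text{ for good }\sigma.\tag{5.2}$$
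By (4.3) we also have
$$S(\sigma,\theta)=\frac12\max_\kappa\int_{\mathbb T}U_{\kappa(t)}(\sigma+it)\,dt,\tag{5.3}$$
where $\kappa:\mathbb T\to\{0,\dots,p\}$ runs over measurable functions with $\int_{\mathbb T}\kappa=2\theta$.

**Proposition 4.** *If a non-constant $\kappa$ is extremal in (5.3), then $S(\sigma,\theta)$ does not exceed the mean of $S$ over any sufficiently small circle centred at $(\sigma,\theta)$. In particular, $S$ is subharmonic in each strip $\theta_{k-1}<\theta<\theta_k$.*

*Proof.* We adapt Baernstein's argument [15]. If neither $E\subset\mathbb T$ nor its complement is null, then $|E\,\triangle\,(E+h)|\ge2h$ for small $h>0$. Indeed, for an arc there is equality. For any other set, $|E\,\triangle\,(E+h)|/h$ tends to the essential variation of the indicator of $E$, which is at least $4$.

Apply this to a non-trivial set $\{\kappa\ge j\}$. For small $\delta>0$ we obtain
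$$\int_{\mathbb T}\max\{\kappa(t+\delta),\kappa(t-\delta)\}\,dt\ge2\theta+2\delta .$$
Let $\kappa_1$ equal this maximum on an arc, and equal $\kappa(t+\delta)$ elsewhere. Choose the arc so that $\int\kappa_1=2\theta+2\delta$. Let $\kappa_2(t)$ be the other of the two values $\kappa(t\pm\delta)$, so that $\int\kappa_2=2\theta-2\delta$. Then for every $\sigma'$,
$$\frac12\int_{\mathbb T}\bigl(U_{\kappa(t+\delta)}+U_{\kappa(t-\delta)}\bigr)(\sigma'+it)\,dt\le S(\sigma',\theta+\delta)+S(\sigma',\theta-\delta).\tag{5.4}$$

In (5.3), bound $U_{\kappa(t)}$ by its mean over the points $\sigma+it+\varepsilon e^{i\alpha}$. Pair $\alpha$ with $-\alpha$, shift $t$, and use (5.4) with $\sigma'=\sigma+\varepsilon\cos\alpha$ and $\delta=\varepsilon\sin\alpha$. This gives the required inequality.

Finally, a constant $\kappa$ is admissible only when $\theta$ is one of the $\theta_k$. $\square$

### 5.2. Contact with a harmonic majorant

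Across the lines $\theta=\theta_k$ the function $S$ need not be subharmonic. We show that a harmonic majorant touches it on one of these lines, at a point where Proposition 3 applies.

**Proposition 5.** *Let $\eta>0$, $\eta\ne\rho$, $\beta_\pm:=\rho\pm\eta$ and $\beta_+R<\pi$. Then there are a good $\sigma$, an index $k$ satisfying the hypothesis of Proposition 3, and numbers $A_\pm>0$ with $A_++A_-\ge B_g(\sigma)$, such that the function*
$$\Psi(\theta):=A_+\frac{\sin\beta_+\theta}{\beta_+}+A_-\frac{\sin\beta_-\theta}{\beta_-}$$
*satisfies*
$$S(\sigma,\cdot)\le\Psi\ \text{ on }[0,R],\qquad\Psi(\theta_k)=\frac\pi q\langle U_k\rangle(\sigma),\qquad\min_tm_k(\sigma+it)\ge\Psi'(\theta_k).\tag{5.5}$$

*Proof.* **Step 1: a contact point exists.** Put
$$H(\sigma,\theta):=\sum_\pm e^{\beta_\pm\sigma}\,\frac{\sin\beta_\pm\theta}{\beta_\pm}.$$
This function is harmonic. For $0<\theta\le R$ it is comparable to $\theta e^{\rho\sigma}\cosh\eta\sigma$.

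For $x\in[0,1]$ consider the ratio $S(\sigma,\theta)/H(\sigma-x,\theta)$. At $\theta=0$ define it as $B_g(\sigma)/H_\theta(\sigma-x,0)$. By (5.1) and (5.2), it is upper semicontinuous and at most $C/\cosh\eta\sigma$. At $(0,0)$ it is at least a positive constant. So it attains a maximum $A(x)$. Uniformly in $x$, the numbers $A(x)$ are bounded above and away from zero, and the maximum points lie in a bounded set.

The function $w:=A(x)H(\sigma-x,\theta)-S(\sigma,\theta)$ is non-negative. In each open strip $\theta_{k-1}<\theta<\theta_k$ it is superharmonic, and positive for large $\sigma$. Hence it is positive throughout these strips.

By Hopf's lemma, $w\ge c\theta$ near any given point of the line $\theta=0$. By (5.2) and the continuity of $B_g$, the maximum is therefore not attained on that line. It is attained at a point $(\sigma_x,\theta_k)$ with $k=k(x)\in\{1,\dots,p\}$.

At this point $w=0$, while the means of $w$ over small circles are positive if $k<p$. By Proposition 4, the extremal function in (5.3) is $\kappa\equiv k$. This is trivially so for $k=p$ as well. Therefore the convex function $G_k:=(\pi/q)\langle U_k\rangle$ satisfies
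$$G_k(\sigma)\le A(x)H(\sigma-x,\theta_k)\ \text{ for all }\sigma,\quad\text{with equality at }\sigma=\sigma_x.\tag{5.6}$$

**Step 2: some $\sigma_x$ is good.** This is a one-dimensional form of the Alexandrov–Jensen contact argument; compare [20, Lemma A.3]. Fix $k$ for which $\mathcal X:=\{x:k(x)=k\}$ is not a null set.

By (5.6) and convexity, $G_k$ is differentiable at each $\sigma_x$, $x\in\mathcal X$. Uniformly for bounded $h$,
$$0\le G_k(\sigma_x+h)-G_k(\sigma_x)-G_k'(\sigma_x)h\le Ch^2 .$$
If $y\in\mathcal X$ and $\sigma_y=\sigma_x+h$ with $h>0$, it follows that
$$0\le\bigl(G_k'(\sigma_y)-G_k'(\sigma_x)\bigr)h\le G_k(\sigma_x+2h)-G_k(\sigma_x+h)-G_k'(\sigma_x)h\le4Ch^2 .$$
Thus $G_k'/G_k$ is Lipschitz on $\Sigma:=\{\sigma_x:x\in\mathcal X\}$.

The function $\psi:=\partial_\sigma\log H(\cdot,\theta_k)$ has positive derivative, and (5.6) gives
$$x=\sigma_x-\psi^{-1}\bigl(G_k'(\sigma_x)/G_k(\sigma_x)\bigr).$$
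So $\mathcal X$ is a Lipschitz image of $\Sigma$. Hence $\Sigma$ is not null, and it contains a good number $\sigma=\sigma_x$.

**Step 3: the gap at the contact point.** Put $\Psi(\theta):=A(x)H(\sigma-x,\theta)$. The inequality $A_++A_-\ge B_g(\sigma)$ and the first two relations in (5.5) hold by construction. By Hopf's lemma,
$$c_1:=S_\theta(\sigma,\theta_k-0)>\Psi'(\theta_k).$$
If $k=p$, then $c_1=\min_t m_p$, and we are done.

If $k<p$, then $c_2:=S_\theta(\sigma,\theta_k+0)\le\Psi'(\theta_k)<c_1$. Thus $m\ge c_1$ on a set of measure $2\theta_k$, and $m\le c_2$ almost everywhere else. Each $m_j$ is continuous on the good line, so it lies entirely in $[c_1,\infty)$ or entirely in $(-\infty,c_2]$. Exactly $k$ of them are of the first kind. By (4.3), $m_k\ge c_1>c_2\ge m_{k+1}$ on the whole line. $\square$

## § 6. Proof of the main theorem

Choose a union $\Pi\subset\mathbb N$ of residue classes modulo some $q$ such that $E:=\Lambda_f\setminus\Pi$ has density zero and the density $d$ of $\Pi$ is close to $\Delta^*$. Choose a small $\eta>0$, $\eta\neq\rho$, and put $\lambda:=(\rho+\eta)d$. We may assume that $\lambda<1$, and that $\lambda<1/2$ if $\rho\Delta^*<1/2$.

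Use a sequence $\sigma_n$ with (3.2). It suffices to find a good $\sigma$ at which $B>0$ and
$$\langle u\rangle\ge\varphi(\lambda)B,\qquad\frac{\langle u\rangle}{\langle u\rangle+\langle u^-\rangle}\ge\tau(\lambda),\qquad\min_tu\ge B\cos\pi\lambda\ \ \text{if }\lambda<1/2.\tag{6.1}$$
Indeed, we then apply (3.4), let $\lambda\to\rho\Delta^*$, and take a diagonal sequence of radii.

**Removal of the exceptional exponents.** Write $f-a=f^*+f^0$, where $f^*$ is the sum of the terms with exponents in $\Pi$. Put
$$g:=P_E(D)(f-a)=P_E(D)f^*.$$
By (3.7), $g$ is subordinate. We include $f-a$, $f^*$, $f^0$ and the residue components of $g$ among the generators of $\mathcal R$. By Proposition 2, $[f^0]$ is constant on vertical lines.

If $f^*=0$, then $u=B$, and (6.1) holds for good $\sigma$ near $0$.

Suppose that $f^*\ne0$ and that $B_{f^*}(\sigma)<B(\sigma)$ for some $\sigma$. By continuity this holds for some good $\sigma$. Then (3.3) gives $u=[f^0]=B(\sigma)>B_{f^*}(\sigma)\ge0$ on that line, and (6.1) holds again.

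In the remaining case $B_{f^*}\ge B$ everywhere. By (3.6) and Proposition 1(c), $B_g\ge B_{f^*}$. By (3.7) with zero density, $v=[g]\le u$. Hence $B_g=B$, and (5.1) holds.

**The estimates.** Let $p$ be the number of non-zero residue components of $g$. Then $p/q\le d$, so $|\beta_\pm|\theta_k\le\pi\lambda$ for all $k\le p$. Take $\sigma$, $k$ and $\Psi$ from Proposition 5. By (4.4) and (5.5),
$$\min_tu\ge\Psi'(\theta_k),\qquad\langle u\rangle\ge\frac{\Psi(\theta_k)}{\theta_k}>0,\qquad\langle u^-\rangle\le\frac{\max_{[0,\theta_k]}\Psi-\Psi(\theta_k)}{\theta_k}.$$
For the last bound, note that $\max_{j\le k}U_j=U_{\kappa}$ for some measurable $\kappa\le k$. By (5.3), its mean is at most $(q/\pi)\max_{[0,\theta_k]}S(\sigma,\cdot)$.

Treating the two terms of $\Psi$ separately, we find
$$\frac{\Psi(\theta_k)}{\theta_k}\ge(A_++A_-)\varphi(\lambda),\qquad\Psi(\theta_k)\ge\tau(\lambda)\max_{[0,\theta_k]}\Psi,$$
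and $\Psi'(\theta_k)\ge(A_++A_-)\cos\pi\lambda$ if $\lambda<1/2$. Since $A_++A_-\ge B(\sigma)\ge\langle u\rangle>0$, these inequalities give (6.1). $\square$

## § 7. Arbitrary sets of exponents

### 7.1. Proof of Theorem 3

Let $c$ be the upper limit in the theorem, and use a sequence with (3.2). Then $0\le\langle u\rangle\le cB\le ce^{\rho\sigma}$. For $\ell\ge0$ put
$$V_t(\sigma,\ell):=\max_{|y|\le\ell}u(\sigma+it+iy),\qquad V(\sigma,\ell):=\frac1{2\pi}\int_0^{2\pi}V_t(\sigma,\ell)\,dt .$$
These functions are upper semicontinuous and do not exceed $e^{\rho\sigma}$.

They are also subharmonic for $\ell>0$. Indeed, suppose that the maximum defining $V_t(\sigma_0,\ell_0)$ is attained at $y_0\ge0$. Then for $\ell\ge\ell_0/2$,
$$V_t(\sigma,\ell)\ge u\bigl(\sigma+it+i(y_0+\ell-\ell_0)\bigr),$$
with equality at $(\sigma_0,\ell_0)$. This gives the sub-mean inequality at that point. The case $y_0<0$ is symmetric.

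Choose $R>\pi\Delta$ with $\rho R<\pi/2$. By Proposition 2, $V(\sigma,\ell)=B(\sigma)$ for $\ell$ near $R$. So the rule $V(\sigma,2R-\ell):=V(\sigma,\ell)$ extends $V$ from $0\le\ell\le R$ to a subharmonic function in the strip $0<\ell<2R$. On both sides of this strip its upper limits are at most $\langle u\rangle\le ce^{\rho\sigma}$.

Since $\rho<\pi/(2R)$, the Phragmén–Lindelöf principle gives
$$V(\sigma,\ell)\le c\,e^{\rho\sigma}\,\frac{\cos\rho(R-\ell)}{\cos\rho R}.$$
At $(0,R)$ this reads $1\le c/\cos\rho R$. Let $R\to\pi\Delta$. $\square$

### 7.2. Proof of Theorem 4

**III ⇒ II.** Let $\Lambda=\Pi\setminus E$. Here $\Pi$ consists of the positive integers whose residues modulo $\rho$ lie in $J\subset\{0,\dots,\rho-1\}$, and $E$ has density zero. Put
$$f:=P_E(D)\Bigl(e^{z^\rho}\sum_{j\in J}z^j\Bigr).$$
Then $\Lambda_f=\Lambda$. By (3.7) with $d=0$,
$$\log|f(z)|\le\operatorname{Re}z^\rho+o(|z|^\rho).$$
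Hence $N(r,0)=o(r^\rho)$ and $T(r,f)\le(1/\pi+o(1))r^\rho$. The mean of $(\log|f|)^-$ over $|z|=r$ is at least $(1/\pi-o(1))r^\rho$. So $T(r,f)\sim r^\rho/\pi$ and $\delta(0,f)=1$. By the defect relation, the sum of the finite deficiencies equals $1$.

**II ⇒ I.** By (1.2), $\delta(0,Df)=1$. By Theorem C, the lower order of $Df$ equals its order $\rho$.

**I ⇒ III.** Let $\delta(a,f)=1$. By Theorem C, $\rho\in\mathbb N$. Since $T(r,f)\le\log M(r,f)\le3T(2r,f)$ for large $r$, the same theorem shows that *every* sequence $\sigma_n\to\infty$ satisfies (3.1), with $B(\sigma)\le Ce^{\rho\sigma}$.

We have $\langle u\rangle\equiv0$. So $u$ is harmonic, and $\langle|u|\rangle\le2Ce^{\rho\sigma}$ for all real $\sigma$. Its Fourier expansion in $t$, together with $B(0)=1$, gives
$$u(\sigma+it)=e^{\rho\sigma}\cos\rho(t-t_0)$$
for some $t_0$.

Let $g=\sum_{m\equiv j}\gamma_mz^m$ be a non-zero component of $f-a$ modulo $\rho$. It is a linear combination of rotations of $f-a$ through multiples of $2\pi/\rho$, and these rotations preserve $u$. Hence $[g]\le u$. Since $\langle[g]\rangle\ge0=\langle u\rangle$, in fact $[g]=u$.

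It remains to show that the set $Z:=\{m\ge0:\ m\equiv j,\ \gamma_m=0\}$ has density zero. Fix $0<\eta<1$. Given any sequence $x_n\to\infty$, choose $\sigma_n$ with $\rho b_n=x_n$, and pass to a subsequence as in Proposition 1. Consider the entire functions
$$\Phi_n(\zeta):=\frac\rho{2\pi}\int_{-\pi/\rho}^{\pi/\rho}g(e^{\sigma_n+it_0+iy})\,e^{-i\zeta y}\,dy .$$
For $m\equiv j$, $m\ge0$, we have $|\Phi_n(m)|=|\gamma_m|e^{m\sigma_n}$. Thus $\Phi_n$ vanishes on $Z$.

Let $\nu_n$ be the central index of $g$ at $e^{\sigma_n}$. By Proposition 1(c), $\log|\Phi_n(\nu_n)|=(1+o(1))b_n$. The normalized logarithms of the maximal term are convex in $\sigma$ and tend to $e^{\rho\sigma}$. So their subgradients $\nu_n/b_n$ at $\sigma=0$ tend to $\rho$, that is, $\nu_n\sim x_n$.

In the disc $|\zeta-\nu_n|\le e\eta x_n$, Proposition 1(a) and the inequality $\cos y\le1-2y^2/\pi^2$ for $|y|\le\pi$ give
$$\frac{\log|\Phi_n(\zeta)|}{b_n}\le\max_{|y|\le\pi}(\cos y+e\eta|y|)+o(1)\le1+\frac{\pi^2e^2}{8}\eta^2+o(1).$$
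By Jensen's formula, for large $n$ the function $\Phi_n$ has at most $10\eta^2x_n$ zeros in $|\zeta-\nu_n|\le\eta x_n$.

The sequence $x_n$ was arbitrary. So for all large $x$ the interval $[x,(1+\eta/2)x]$ contains at most $10\eta^2x$ points of $Z$. The upper density of $Z$ is therefore at most $20\eta$, and $\eta$ is arbitrary. $\square$

### 7.3. Concluding comments

Theorems 3 and 4 settle Problem 1 for all sets of exponents. The main theorem settles Problem 2 whenever $\Delta^*=\Delta$. We do not know whether $\Delta^*$ can always be replaced by $\Delta$ in (2.1) and (2.2). Our proof needs the rotations $g(\omega^lz)$ to span a space of dimension $p$, and a bound on the density alone does not provide this.
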